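# A short proof of reducibility for the quantum harmonic oscillator with a logarithmically decaying potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang and Wang proved that the harmonic oscillator on $\mathbb R^d$, perturbed by a small time quasi-periodic potential with logarithmic decay, is reducible for most frequencies. We give a short, self-contained proof that works with bounded operators on $L^2$ and uses a single non-resonance condition. It also weakens their decay hypothesis from $\iota\ge (n+d+1)/2$ to $\iota>n/2$ and improves the exponents in their estimates.

## 1. The result

Let $H_0=-\Delta+|x|^2$ on $L^2=L^2(\mathbb R^d)$. Its eigenvalues are $\lambda=d,d+2,\dots$, with spectral projections $\Pi_\lambda$. For $s\ge0$, let $\mathcal H^s$ be the domain of $H_0^{s/2}$, with norm $\|H_0^{s/2}u\|$, and let $\mathcal H^{-s}$ be its dual. An unlabelled $\|\cdot\|$ is the norm of $L^2$ or of $\mathcal B(L^2)$.

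Consider
$$
i\partial_tu=\big(H_0+\epsilon V(x,\omega t)\big)u,\qquad \omega\in[0,2\pi)^n. \tag{1}
$$
We assume that $V(x,\varphi)$ is continuous, real for real $\varphi$, and analytic in $\varphi$ on the strip $\mathbb T^n_\sigma=\{\varphi\in\mathbb C^n/2\pi\mathbb Z^n:|\operatorname{Im}\varphi|<\sigma\}$, where it satisfies
$$
|V(x,\varphi)|\le \frac{C_V}{w(1+|x|^2)},\qquad w(y):=(1+\ln y)^{2\iota}. \tag{2}
$$
Any $\ell^p$ norm may be used for $\operatorname{Im}\varphi$ and $\omega$. For $k\in\mathbb Z^n$, $|k|$ denotes the dual norm.

**Theorem.** *Let $\iota>n/2$ and $0<\rho<\sigma$, and let $a,b>0$ satisfy $a+b<1$. There are $\epsilon_*,C>0$ such that, for $0\le\epsilon<\epsilon_*$, there is a Borel set $D_\epsilon\subset[0,2\pi)^n$ with*
$$\operatorname{meas}\big([0,2\pi)^n\setminus D_\epsilon\big)\le C\epsilon^a$$
*and, for each $\omega\in D_\epsilon$, there are operators $W$ and $\Psi(\varphi)$ with the following properties.*

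1. *$W$ is self-adjoint, commutes with every $\Pi_\lambda$, and satisfies $\|W\Pi_\lambda\|\le C\epsilon/w(\lambda)$. In particular, $\|W\|_{\mathcal B(\mathcal H^s)}\le C\epsilon$ for all $s\ge0$.*
2. *$\Psi(\varphi)$ is unitary on $L^2$ for real $\varphi$. For $0\le p\le2$, the maps $\Psi^{\pm1}:\mathbb T^n_\rho\to\mathcal B(\mathcal H^p)$ are analytic, and $\|\Psi(\varphi)^{\pm1}-I\|_{\mathcal B(\mathcal H^p)}\le C\epsilon^b$ on $\mathbb T^n_\rho$.*
3. *For $0\le p\le 2$, a function $u\in C(\mathbb R,\mathcal H^p)$ solves (1) if and only if $v(t)=\Psi(\omega t)^{-1}u(t)$ solves $i\partial_tv=(H_0+W)v$.*

### Previous results

The main theorem of Liang and Wang [LW, Theorem 1.1] is the special case
$$\iota\ge\tfrac{n+d+1}2,\qquad a=\tfrac16,\qquad b=\tfrac5{12},\qquad \rho=\tfrac\sigma2,\qquad p\le1 .$$
I know of no other proof of it.

For $d=1$, W.-M. Wang [W] treated exponentially decaying potentials, Grébert and Thomann [GT] polynomial decay, and Wang and Liang [WL] logarithmic decay with $\iota\ge2(n+2)$. Grébert and Paturel [GP] proved reducibility in every dimension under stronger assumptions on $V$, and [LW] follows their scheme. More recently, Haus and Wang [HW] treated bounded potentials for $d=1$ under a growth condition on $\partial_xV$. Their result does not contain that of [LW].

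### What is new

The proof is still a KAM iteration, but it dispenses with the technical components of [LW].

- **One algebra.** [LW] uses two classes of block matrices and a five-part lemma on their products and mapping properties. We record decay on one side only, through $\|X\Pi_\lambda\|$. It then propagates by the trivial inequality $\|XY\Pi_\lambda\|\le\|X\|\,\|Y\Pi_\lambda\|$.
- **No loss from multiplicities in the homological equation.** The key lemma of [LW] solves this equation block by block, by a case analysis that loses a factor $\exp(C\gamma^{-1/\delta})$. We use one integral formula, which has no such loss and also gives the dependence on $\omega$.
- **One non-resonance condition.** [LW] needs two, whose thresholds $\gamma$ and $\kappa$ must be balanced against that exponential loss.
- **No $L^p$ eigenfunction bounds.** Two integrations by parts replace the Koch–Tataru theorem used in [LW].
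- **No Sobolev estimates during the iteration.** They are read off from the final conjugacy equation.

The stronger statement comes out of the same argument. Only textbook facts are used without proof.

Several ingredients are known. The scheme of successive unitary conjugations goes back to Bellissard [B] and Combescure [C]. The integral formula is the solution of Sylvester's equation due to Bhatia, Davis and McIntosh [BDM]. Separating low and high energies in the measure estimate is standard; see [GP, LW]. For $d=1$, [HW] already uses operator norms and obtains $\mathcal H^2$ bounds from a commutator equation. The local decay of eigenfunctions in Lemma 1 is also known (see [KT, Proposition 4.1]); we prove it by Morawetz's multiplier method.

Throughout, $C$ denotes constants depending only on $n,d,\iota,\sigma,\rho,a,b,C_V$.

## 2. Setting

### The norm

Let $\Omega\subset[0,2\pi]^n$ be closed and let $0<\kappa\le1$. For $X:\Omega\to\mathcal B(L^2)$, put
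$$
|X|_\kappa=\sup_\omega\|X\|+\sup_{\omega,\lambda}w(\lambda)\|X\Pi_\lambda\|+\kappa\operatorname{Lip}X ,
$$
where $\operatorname{Lip}X$ is the Lipschitz constant in $\omega$ for the operator norm. Since $\|XY\Pi_\lambda\|\le\|X\|\,\|Y\Pi_\lambda\|$,
$$
|XY|_\kappa\le\sup\|X\|\cdot|Y|_\kappa+\kappa\operatorname{Lip}X\cdot\sup\|Y\|\le|X|_\kappa|Y|_\kappa .
$$
Hence the Fourier series $A(\varphi)=\sum_k\hat A(k)e^{ik\cdot\varphi}$ with
$$
\|A\|_{r,\kappa}:=\sum_{k\in\mathbb Z^n}e^{r|k|}\,|\hat A(k)|_\kappa<\infty
$$
form a Banach algebra. This norm bounds $\|A(\varphi)\|$ on $\mathbb T^n_r$, and it does not increase when $\Omega$, $r$ or $\kappa$ decreases.

**Lemma 1.** *The operator of multiplication by $V$ satisfies $\|V\|_{r,1}<\infty$ for every $r<\sigma$.*

*Proof.* Let $H_0u=\lambda u$ with $\|u\|=1$, and put $\chi=(1+|x|^2)^{-1}$. We claim that
$$
\int\chi|u|^2\le C\lambda^{-1/2}. \tag{3}
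$$
We may take $u$ real. It is a Schwartz function, and $\int|x|^2u^2\le\lambda$. Let $g=\arctan x_j$, with primes denoting $\partial_j$. Multiply $(H_0-\lambda)u=0$ by $2g\,\partial_ju+g'u$ and integrate by parts:
$$
2\int g'(\partial_ju)^2=\int\Big(\tfrac12g'''+2x_jg\Big)u^2\le C\sqrt\lambda .
$$
Since $\chi\le g'$, summing over $j$ gives $\int\chi|\nabla u|^2\le C\sqrt\lambda$. Now multiply the equation by $\chi u$ and integrate by parts:
$$
\lambda\int\chi u^2=\int\chi|\nabla u|^2+\int\Big(|x|^2\chi-\tfrac12\Delta\chi\Big)u^2\le C\sqrt\lambda .
$$
This proves (3).

Splitting $\mathbb R^d$ at $1+|x|^2=\lambda^{1/4}$, we obtain
$$
\int\frac{|u|^2}{w(1+|x|^2)^2}\le\lambda^{1/4}\int\chi|u|^2+\frac1{w(\lambda^{1/4})^2}\le\frac C{w(\lambda)^2}.
$$
By (2) and a contour shift, $\hat V(k)$ is multiplication by a function bounded by $C_Ve^{-\sigma|k|}/w(1+|x|^2)$. It does not depend on $\omega$. Therefore $|\hat V(k)|_1\le Ce^{-\sigma|k|}$. ∎

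### Conjugation

For bounded $X,Y$, we write $[H_0,X]=Y$ if $X\mathcal H^2\subset\mathcal H^2$ and $H_0X-XH_0=Y$ on $\mathcal H^2$. This commutator obeys the Leibniz rule.

In any orthonormal eigenbasis of $H_0$, with eigenvalues $\lambda_j$, the relation is equivalent to $(\lambda_j-\lambda_l)X_{jl}=Y_{jl}$ for all $j,l$. Indeed, for $u\in\mathcal H^2$ these identities give $\lambda_j(Xu)_j=(XH_0u+Yu)_j$, which is square summable. In particular, the relation passes to norm limits of $X$ and $Y$.

For fixed $\omega$ and analytic $A(\varphi)$, put
$$\mathcal DA=-i\omega\cdot\partial_\varphi A+[H_0,A]$$
whenever the commutator exists. Then $\mathcal D$ is a derivation. By Cauchy's estimate, the relation $\mathcal DA=B$ passes to uniform limits of $A$ and $B$ on an open strip.

We say that $\Psi$ *conjugates $A$ to $B$* if
$$
\mathcal D\Psi+A\Psi=\Psi B .
$$
If moreover $\Phi$ conjugates $B$ to $B'$, then $\Psi\Phi$ conjugates $A$ to $B'$, by the Leibniz rule.

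## 3. One step

Fix $q$ and $\theta$ with
$$
1<q<\frac{2\iota}n,\qquad \theta=\frac{1-a-b}{2d+2}.
$$
The size $\eta$ of the perturbation determines all the parameters of a step:
$$
L=\ln(1/\eta),\qquad K=L^q,\qquad\kappa=\eta^{1-b-\theta}. \tag{4}
$$
We assume $0<\eta\le\eta_0$, where $\eta_0$ is sufficiently small. As $K$ is only a power of $\ln(1/\eta)$, we then have $CK^n\le\eta^{-\theta}$ for each of the finitely many constants $C$ below.

Call $W:\Omega\to\mathcal B(L^2)$ a *normal form* if it is self-adjoint, commutes with every $\Pi_\lambda$, and satisfies
$$
\|W\Pi_\lambda\|\le\frac{2\eta_0}{w(\lambda)},\qquad\operatorname{Lip}W\le\frac14 . \tag{5}
$$
Let $\lambda_1\le\lambda_2\le\cdots$ and $\mu_1(\omega)\le\mu_2(\omega)\le\cdots$ be the eigenvalues of $H_0$ and of $N=H_0+W$, counted with multiplicity. Diagonalize $W$ in each eigenspace of $H_0$. Since $\|W\|\le2\eta_0\le\frac12$, the resulting clusters of eigenvalues do not overlap. So for each $\omega$ there is an orthonormal basis with $H_0e_j=\lambda_je_j$ and $Ne_j=\mu_je_j$, and
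$$
|\mu_j-\lambda_j|\le\frac{2\eta_0}{w(\lambda_j)},\qquad\operatorname{Lip}\mu_j\le\frac14 . \tag{6}
$$
The second bound follows from the min–max principle. No regularity of $e_j$ in $\omega$ will be needed.

The non-resonant frequencies form the closed set
$$
\Omega_+=\big\{\omega\in\Omega:\ |k\cdot\omega+\mu_j-\mu_l|\ge\kappa\ \text{ for all } j,l \text{ and all } 0<|k|\le K\big\}.
$$

**Lemma 2.** *For every normal form $W$ on $\Omega$,*
$$\operatorname{meas}(\Omega\setminus\Omega_+)\le\eta^a+C\eta_0L^{nq-2\iota}.$$

*Proof.* Put $J=\eta^{-\theta}$. Fix $k$ with $0<|k|\le K$, and a coordinate $\nu$ with $k_\nu\ne0$. We estimate measures on lines parallel to the $\nu$-th axis and apply Fubini's theorem. Suppose that
$$
|k\cdot\omega+\mu_j-\mu_l|<\kappa . \tag{7}
$$
Then $|\lambda_j-\lambda_l|\le CK\le J$. So $\lambda_j$ and $\lambda_l$ are both at most $2J$, or both at least $J$.

*Both at most $2J$.* There are at most $CJ^{2d}$ such pairs $(j,l)$. Between two points of $\Omega$ on one line, $k\cdot\omega+\mu_j-\mu_l$ changes by at least half their distance, by (6). So the solutions of (7) on that line form a set of diameter at most $4\kappa$. These pairs contribute measure at most $CJ^{2d}\kappa$.

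*Both at least $J$.* By (6), whatever the pair,
$$\operatorname{dist}(k\cdot\omega,2\mathbb Z)\le s:=\kappa+4\eta_0/w(J)\le\kappa+C\eta_0L^{-2\iota}.$$
On each line, this confines $\omega_\nu$ to at most $C|k_\nu|$ intervals of length $2s/|k_\nu|$. All these pairs together contribute measure at most $Cs$.

Summing over $k$ gives the bound $CK^n(J^{2d}\kappa+\eta_0L^{-2\iota})$. Since $J^{2d}\kappa=\eta^{a+\theta}$, the lemma follows. ∎

**Lemma 3.** *Let $W$ be a normal form on $\Omega$. Let $P$ be self-adjoint for real $\varphi$, with $\|P\|_{r,\kappa}\le\eta$, and suppose $r_+:=r-L^{1-q}>0$. Then on $\Omega_+$ there are $Z,S,P_+$ such that $e^S$ conjugates $W+P$ to $W+Z+P_+$, and*
$$
|Z|_\kappa\le\eta,\qquad\|S\|_{r,\kappa}\le\eta^b,\qquad\|P_+\|_{r_+,\kappa}\le\eta^{1+b}.
$$
*The operator $Z$ is self-adjoint, independent of $\varphi$, and commutes with every $\Pi_\lambda$. For real $\varphi$, $S$ is skew-adjoint and $P_+$ is self-adjoint.*

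*Proof.* Write $P=Z+Q+R$, where
$$
Z=\sum_\lambda\Pi_\lambda\hat P(0)\Pi_\lambda,\qquad R=\sum_{|k|>K}\hat P(k)e^{ik\cdot\varphi}.
$$
All three parts are self-adjoint for real $\varphi$. Taking the block-diagonal part increases none of the three terms of $|\cdot|_\kappa$. Therefore
$$
|Z|_\kappa\le\eta,\qquad\|Q\|_{r,\kappa}\le2\eta,\qquad\|R\|_{r_+,\kappa}\le e^{-K(r-r_+)}\eta=\eta^2 .
$$

*The homological equation.* Fix, once and for all, a function $f$ on $\mathbb R$ with
$$
\int(1+|t|)|f(t)|\,dt<\infty,\qquad\int f(t)e^{its}\,dt=\frac1s\quad\text{for }|s|\ge1 . \tag{8}
$$
To obtain one, take a smooth $h$ equal to $1/s$ for $|s|\ge1$. Since $h,h''\in L^2(\mathbb R)$, it is the Fourier transform of some $f$ with $(1+t^2)f\in L^2(\mathbb R)$. The Cauchy–Schwarz inequality gives the integrability in (8).

Define a trigonometric polynomial $S$ by the strong integrals
$$
\hat S(k)=-\int_{\mathbb R} f(\kappa t)\,e^{itk\cdot\omega}\,e^{itN}\hat Q(k)e^{-itN}\,dt,\qquad |k|\le K. \tag{9}
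$$
Take matrix elements in the basis $(e_j)$. If $k=0$ and $\lambda_j=\lambda_l$, then $\hat Q(k)_{jl}=0$, and so $\hat S(k)_{jl}=0$. In every other case $|k\cdot\omega+\mu_j-\mu_l|\ge\kappa$. For $k\ne0$ this is the definition of $\Omega_+$, and for $k=0$ we have $|\mu_j-\mu_l|\ge1$. Thus (8) gives
$$
\hat S(k)_{jl}=-\frac{\hat Q(k)_{jl}}{k\cdot\omega+\mu_j-\mu_l}.
$$
It follows that $\hat S(k)^*=-\hat S(-k)$, so $S$ is skew-adjoint for real $\varphi$, and that
$$
\mathcal DS+[W,S]=-Q. \tag{10}
$$

*The estimate of $S$.* The operators $e^{\pm itN}=e^{\pm itH_0}e^{\pm itW}$ are unitary and commute with every $\Pi_\lambda$. By Duhamel's formula and (5), their Lipschitz constants are at most $|t|/4$. The Lipschitz constant of $e^{itk\cdot\omega}$ is at most $K|t|$. Hence
$$
\big|e^{itk\cdot\omega}e^{itN}\hat Q(k)e^{-itN}\big|_\kappa\le(1+2K\kappa|t|)\,|\hat Q(k)|_\kappa .
$$
Inserting this in (9) and summing over $k$, we get
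$$
\|S\|_{r,\kappa}\le CK\kappa^{-1}\|Q\|_{r,\kappa}\le CK\eta^{b+\theta}\le\eta^b. \tag{11}
$$

*The new perturbation.* Apply the derivation $\mathcal D+[W,\cdot\,]$ to the exponential series, term by term. By (10),
$$
\mathcal De^S+[W,e^S]=-\int_0^1e^{(1-t)S}Qe^{tS}\,dt .
$$
Since $P=Z+Q+R$, this says that $e^S$ conjugates $W+P$ to $W+Z+P_+$, where
$$
P_+=R+\big(e^{-S}Pe^S-P\big)-\int_0^1\big(e^{-tS}Qe^{tS}-Q\big)\,dt .
$$
This is self-adjoint for real $\varphi$. Expanding the exponentials in our Banach algebra gives
$$\|e^{-tS}Ae^{tS}-A\|_{r,\kappa}\le\big(e^{2\|S\|_{r,\kappa}}-1\big)\|A\|_{r,\kappa}\qquad(0\le t\le1).$$
Together with (11), this yields $\|P_+\|_{r_+,\kappa}\le\eta^2+CK\eta^{1+b+\theta}\le\eta^{1+b}$. ∎

## 4. Proof of the theorem

The case $\epsilon=0$ is trivial, so let $\epsilon>0$. Fix $\rho<\rho'<r_0<\sigma$. Using Lemma 1, put
$$
\eta_0=(1+\|V\|_{r_0,1})\,\epsilon,\qquad\eta_{m+1}=\eta_m^{1+b},\qquad r_{m+1}=r_m-L_m^{1-q},
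$$
where $L_m$ and $\kappa_m$ are given by (4) with $\eta=\eta_m$. Then $L_m=(1+b)^mL_0$. So for each fixed $c>0$ and small $\epsilon$,
$$
\sum_m\eta_m^c\le2\eta_0^c,\qquad\sum_mL_m^{-c}=\frac{L_0^{-c}}{1-(1+b)^{-c}}. \tag{12}
$$
Since $q>1$, we have $r_m>\rho'$ for all $m$ when $\epsilon$ is small.

**Iteration.** Start from $\Omega_0=[0,2\pi]^n$, $W_0=0$ and $P_0=\epsilon V$. Suppose that $W_m$ is a normal form on $\Omega_m$, that $P_m$ is self-adjoint for real $\varphi$, and that $\|P_m\|_{r_m,\kappa_m}\le\eta_m$.

Lemma 3 gives $Z_m,S_m,P_{m+1}$ on $\Omega_{m+1}=(\Omega_m)_+$. Since $\kappa_{m+1}\le\kappa_m$, we have $\|P_{m+1}\|_{r_{m+1},\kappa_{m+1}}\le\eta_{m+1}$. The operator $W_{m+1}=Z_0+\dots+Z_m$ is again a normal form, because by (12)
$$
w(\lambda)\|W_{m+1}\Pi_\lambda\|\le\sum_j\eta_j\le2\eta_0,\qquad
\operatorname{Lip}W_{m+1}\le\sum_j\frac{\eta_j}{\kappa_j}=\sum_j\eta_j^{b+\theta}\le\frac14 .
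$$
So the iteration continues indefinitely.

**Measure.** Let $D_\epsilon=[0,2\pi)^n\cap\bigcap_m\Omega_m$. By Lemma 2, (12) and $nq<2\iota$,
$$
\operatorname{meas}\big([0,2\pi)^n\setminus D_\epsilon\big)\le\sum_m\big(\eta_m^a+C\eta_0L_m^{nq-2\iota}\big)\le C\epsilon^a .
$$

**Limit.** Fix $\omega\in D_\epsilon$. The operators $W_m$ converge in norm to an operator $W$ with property 1.

The product $\Psi_m=e^{S_0}\cdots e^{S_{m-1}}$ conjugates $\epsilon V$ to $W_m+P_m$. On $\mathbb T^n_{\rho'}$ we have $\sum_m\|S_m(\varphi)\|\le\sum_m\eta_m^b\le2\eta_0^b$. So $\Psi_m$ converges uniformly there to an analytic $\mathcal B(L^2)$-valued map $\Psi$, which is unitary for real $\varphi$ and satisfies $\|\Psi-I\|\le C\epsilon^b$. Since $P_m\to0$ uniformly, $\Psi$ conjugates $\epsilon V$ to $W$. That is,
$$
[H_0,\Psi]=i\omega\cdot\partial_\varphi\Psi-\epsilon V\Psi+\Psi W. \tag{13}
$$

**Sobolev bounds.** By Cauchy's estimate for $\Psi-I$, the right side of (13) is analytic and has norm at most $C\epsilon^b$ on $\mathbb T^n_\rho$. The same is then true of
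$$
H_0(\Psi-I)H_0^{-1}=\Psi-I+[H_0,\Psi]H_0^{-1}.
$$
So $\Psi-I$ is analytic and of norm at most $C\epsilon^b$ in $\mathcal B(\mathcal H^2)$, as well as in $\mathcal B(L^2)$. The interpolation inequality
$$\|X\|_{\mathcal B(\mathcal H^p)}\le\max\big(\|X\|,\|X\|_{\mathcal B(\mathcal H^2)}\big),\qquad 0\le p\le2,$$
gives the same conclusions in $\mathcal B(\mathcal H^p)$. The Neumann series gives them for $\Psi^{-1}-I$. This proves property 2.

**Solutions.** For real $\varphi$ we have $\Psi^{\pm1}=(\Psi^{\mp1})^*$. By duality, $\Psi^{\pm1}$ therefore extend to smooth families in $\mathcal B(\mathcal H^{-2})$. By density, (13) holds as an identity of operators $L^2\to\mathcal H^{-2}$.

A continuous $L^2$-valued solution of either equation lies in $C(\mathbb R,L^2)\cap C^1(\mathbb R,\mathcal H^{-2})$, and $\Psi(\omega t)^{\pm1}$ preserve this class. For $v$ in this class, (13) gives
$$
\big(i\partial_t-H_0-\epsilon V(\cdot,\omega t)\big)\Psi(\omega t)v=\Psi(\omega t)\big(i\partial_t-H_0-W\big)v .
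$$
Since $\Psi(\omega t)^{\pm1}$ also preserve $C(\mathbb R,\mathcal H^p)$, property 3 follows. ∎

**Remark.** The range $a+b<1$ is optimal, except possibly for the borderline $a+b=1$. Take $V=e^{-|x|^2}\cos\varphi_1$ and $0<b<1$. If (13) holds with $\|\Psi-I\|\le C\epsilon^b$ and $\|W\|\le C\epsilon$, then
$$\mathcal D(\Psi-I)=W-\epsilon V+O(\epsilon^{1+b}).$$
Take the expectation in the ground state of $H_0$, and then the Fourier coefficient $k=(1,0,\dots,0)$. For small $\epsilon$ this gives $\omega_1\epsilon^b\ge c\epsilon$ with $c>0$. So a set of frequencies of measure at least $c\epsilon^{1-b}$ must be excluded.
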